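\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\up}{up}

\title{Derandomized Polar Codes for Oblivious Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
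A random linear code corrects any fixed noise pattern with high probability, at a rate within $n^{-\Omega(1)}$ of capacity. We obtain this guarantee explicitly, with polynomial-time decoding, from $O(\log n)$ random bits. To our knowledge, no earlier explicit construction had both logarithmic randomness and a polynomially small gap, even for erasures.
\begin{itemize}
\item (Bit flips) For every $n\ge\poly(1/\eta)$, we give $\poly(1/\eta)$ binary linear codes of length $n$ and rate $1-H(p)-\eta$. A random member decodes any fixed pattern of $pn$ flips with probability $1-\eta$.
\item (Erasures) The same holds for $pn$ erasures at rate $1-p-\eta$.
\item (No shared randomness) We give one stochastic code of rate $1-H(p)-n^{-\Omega(1)}$ for oblivious bit flips, whose encoder uses $O(\log n)$ private random bits.
\item (Side information) All three results come from a linear hash with a logarithmic seed that compresses every individual string to nearly its empirical conditional entropy.
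\end{itemize}
The main step is to show that polarization needs only $O(1)$ random bits per level. If each level of Ar\i kan's transform pairs the coordinates by a random one of the matchings of a constant-degree expander, then every fixed string polarizes at polynomial speed.
\end{abstract}

\tableofcontents

\section{Introduction}

Binary codes tolerate random noise at higher rates than worst-case noise. Rate $1-H(p)$ is achievable against a $p$ fraction of random bit flips, and rate $1-p$ against a $p$ fraction of random erasures. No single binary code approaches these rates against all noise patterns.

The difference disappears if the code is chosen at random and the noise is \emph{oblivious}, meaning that it is arbitrary but does not depend on this choice. The object that captures this is a family of codes.

\begin{definition}[Code family]
A \emph{code family} of length $n$, rate $R$ and seed length $d$ is a list of binary linear codes $C_\kappa\subseteq\F_2^n$, indexed by $\kappa\in\{0,1\}^d$, each of dimension at least $Rn$. It is \emph{explicit} if a parity-check matrix of $C_\kappa$ can be computed from $\kappa$ in deterministic $\poly(n)$ time.
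\end{definition}

We want each noise pattern to be corrected by most members of the family. The \emph{gap} of the family is the capacity minus $R$. There are only $2^n$ noise patterns, so the sampling argument of Ahlswede~\cite{Ahl78} shows that $\poly(n)$ random linear codes form a family with gap $n^{-\Omega(1)}$. This paper solves the problem of constructing such a family explicitly, together with an efficient decoder. We see three reasons to care about it.

\begin{enumerate}
\item It is the derandomization problem for Shannon's random code. Cheraghchi~\cite{Che09} built small explicit families from extractors and condensers. For erasures, his families of polynomial size have a constant gap, and a polynomially small gap costs quasipolynomial size. Chen, Cheraghchi and Shagrithaya~\cite{CCS25} reduced the size to $\poly(1/\eta)$ for gap $\eta$, when $n$ is sufficiently large in terms of $\eta$.

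\item A gap of $n^{-\Omega(1)}$ means that gap $\eta$ is reached at length $\poly(1/\eta)$. For memoryless noise, achieving this efficiently was open for decades, and was settled using polar codes~\cite{Ari09,GX15,HAU14}. Their analysis relies on a known noise distribution. An oblivious adversary provides no distribution at all.

\item The usual reduction from oblivious noise to random noise permutes the coordinates at random~\cite{Lip94}. The standard way to save randomness there is limited independence~\cite{Smi07,GS16}, which pays for every coordinate of an inner block. An inner block with gap $\eta$ has $\eta^{-\Omega(1)}$ coordinates. So along this route, a polynomially small gap costs polynomially many random bits.
\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c|c}
Construction & Noise & Random bits & Gap & Explicit?\\\hline
Sampled family \cite{Ahl78} & Both & $O(\log n)$ & $n^{-\Omega(1)}$ & No\\\hline
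Permuted polar codes \cite{Lip94,GX15} & Both & $O(n\log n)$ & $n^{-\Omega(1)}$ & Yes\\\hline
\cite{Smi07,GS16} & Flips & $n^{\Omega(1)}$ & any constant & Yes\\\hline
\cite{Che09} & Erasures & $\poly\log n$ & $n^{-\Omega(1)}$ & Yes\\\hline
\cite{Che09} & Erasures & $O(\log n)$ & any constant & Yes\\\hline
\cite{CCS25} & Erasures & $O(\log(1/\eta))$ & $\eta$, for large $n$ & Yes\\\hline\hline
Theorems~\ref{thm:flips} and~\ref{thm:erasures} & Both & $O(\log(1/\eta))$ & any $\eta\ge n^{-1/C}$ & Yes\\\hline
Theorem~\ref{thm:private} & Flips & $O(\log n)$, private & $n^{-\Omega(1)}$ & Yes
\end{tabular}
\caption{Binary codes for oblivious noise. The random bits are known to the decoder, except in \cite{GS16} and Theorem~\ref{thm:private}. Constructions that use more random bits can reach smaller failure probabilities than ours.}
\label{tab:main}
\end{table}

\subsection{Our results}

Table~\ref{tab:main} compares our results with earlier ones. Below, $C$ is a sufficiently large absolute constant and $c>0$ is a sufficiently small one.

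\paragraph*{Bit flips.} Our first theorem has family size and block length both polynomial in the inverse gap.

\begin{theorem}\label{thm:flips}
Let $\eta\in(0,1/2]$, $n\ge\eta^{-C}$ and $p\in[0,1/2]$. There is an explicit code family of length $n$, rate $1-H(p)-\eta$ and seed length at most $C\log(1/\eta)$, with a randomized $\poly(n)$-time decoder, such that every $e\in\F_2^n$ of weight at most $pn$ satisfies
\[
\Pr\big[\Dec(\kappa,v+e)=v\text{ for all }v\in C_\kappa\big]\ge1-\eta .
\]
The probability is over a uniform seed $\kappa$ and the decoder's coins.
\end{theorem}

Taking $\eta=n^{-1/C}$ gives at most $n$ codes, with gap and failure probability $n^{-1/C}$.

\paragraph*{Erasures.} For erasures we get the family size of~\cite{CCS25} at every length from $\poly(1/\eta)$ on. Here Gaussian elimination is a deterministic decoder.

\begin{theorem}\label{thm:erasures}
Let $\eta\in(0,1/2]$, $n\ge\eta^{-C}$ and $p\in[0,1]$. There is an explicit code family of length $n$, rate $1-p-\eta$ and seed length at most $C\log(1/\eta)$ in which every set of at most $pn$ erasures is corrected by all but an $\eta$ fraction of the codes.
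\end{theorem}

\paragraph*{No shared randomness.} The seed can be sent inside the codeword, so the decoder need not know it in advance.

\begin{theorem}\label{thm:private}
For all sufficiently large $n$ and all $p\in[0,1/2]$, there are randomized $\poly(n)$-time algorithms $\Enc$ and $\Dec$, with independent coins, forming a binary code of length $n$ and rate at least $1-H(p)-n^{-c}$. The encoder uses $O(\log n)$ random bits. For every message $m$ and every $e$ of weight at most $pn$,
\[
\Pr[\Dec(\Enc(m)+e)\ne m]\le n^{-c}.
\]
\end{theorem}

\paragraph*{Compression with side information.} The three theorems follow from a Slepian--Wolf theorem for individual strings. For $x\in\F_2^n$ and $y\in\Sigma^n$, the \emph{empirical conditional entropy} is $H(x\mid y)=H(x_U\mid y_U)$, where $U$ is a uniform coordinate.

\begin{theorem}\label{thm:hash}
Let $\eta\in(0,1/2]$, $n\ge\eta^{-C}$, $h\in[0,1]$ and $|\Sigma|\le1/\eta$. There are binary matrices $A_\kappa$ with $n$ columns and at most $(h+\eta)n$ rows, indexed by seeds of at most $C\log(1/\eta)$ bits and computable in deterministic $\poly(n)$ time, and a randomized $\poly(n)$-time decoder, with the following property. For all $x\in\F_2^n$ and $y\in\Sigma^n$ with $H(x\mid y)\le h$,
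\[
\Pr[\Dec(\kappa,A_\kappa x,y)\ne x]\le\eta .
\]
\end{theorem}

If $y$ is binary and within Hamming distance $pn\le n/2$ of $x$, then $H(x\mid y)\le H(p)$. Sending $(\kappa,A_\kappa x)$ gives the following.

\begin{corollary}
For $p\le 1/2$, document exchange at Hamming distance $pn$ has an explicit polynomial-time one-message protocol with $H(p)n+O(n^{1-c})$ bits of communication and error $O(n^{-c})$, in which the sender uses $O(\log n)$ private random bits.
\end{corollary}

\begin{remark}
The seed length in Theorem~\ref{thm:erasures} is optimal up to the constant $C$. A binary linear code of dimension at least $2$ has a nonzero word of weight at most $2n/3$. So for $p=2/3$ and $\eta\le1/6$, every code in the family fails on some erasure set, and at least $1/\eta$ codes are needed.

Our constants are far from optimal, and the exponent $c$ that the proof gives is tiny. Unlike~\cite{CCS25}, we treat only the binary alphabet and do not claim that single matrix entries are computable in $\poly\log n$ time.
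\end{remark}

\begin{question}
Is there an explicit, efficiently decodable family of $\poly(n)$ codes for bit flips with gap $n^{-1/2+o(1)}$?
\end{question}

\subsection{Related work}

\paragraph*{Oblivious channels.} Csisz\'ar and Narayan~\cite{CN88} determined the capacity for oblivious bit flips; see also Langberg~\cite{Lan08}. Guruswami and Smith~\cite{GS16} achieved it with explicit, efficient stochastic codes. Theorem~\ref{thm:private} follows their plan of hiding control information at random positions and masking the rest. Csisz\'ar~\cite{Csi82} showed that random linear maps give universal Slepian--Wolf codes, without an efficient decoder.

\paragraph*{Linear condensers.} An erasure code family is the same thing as a seeded linear lossless condenser for bit-fixing sources~\cite{Che09,CCS25}. One can ask the same of all subspaces. Tight constructions of polynomial size are known for that problem over large fields~\cite{GR08,GRSZ26,CDG26}. Over $\F_2$, when the output length equals the dimension, the guarantee of Cohen, Doron and Goldgraber~\cite{CDG26} allows a constant fraction of the rank to be lost.

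\paragraph*{Polarization.} The transform and successive decoding are due to Ar\i kan~\cite{Ari09}. Square-root potentials are a standard way to prove polynomial speed~\cite{GX15,HAU14,BGNRS22}. Binning posterior probabilities to keep alphabets small comes from~\cite{TV13,GX15}. Polarization is also known for mixing processes~\cite{ST19} and for non-stationary memoryless channels~\cite{AT16,Mah20}, where the code depends on the noise law. Hassani and Urbanke~\cite{HU14} made polar codes universal over memoryless symmetric channels by arranging them in a staircase and running Reed--Solomon codes across it. We use their staircase.

\paragraph*{Derandomization.} Replacing two independent copies by the ends of an expander edge is the idea behind the generator of Impagliazzo, Nisan and Wigderson~\cite{INW94} and derandomized squaring~\cite{RV05}. Rounding an estimate to a randomly shifted grid, so that it no longer depends on the sample, goes back to Saks and Zhou~\cite{SZ99} and is a basic tool in replicable learning~\cite{ILPS22}.

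\subsection{Organization}
Section~\ref{sec:overview} sketches the proof and Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:polar} proves that fixed strings polarize along expander matchings. Section~\ref{sec:hash} proves Theorem~\ref{thm:hash}. Section~\ref{sec:codes} deduces Theorems~\ref{thm:flips},~\ref{thm:erasures} and~\ref{thm:private}.

\section{Technical Overview}\label{sec:overview}

One polarization step pairs up the coordinates of a string. It outputs two strings of half the length: the sums of the pairs, and their second members. After $\ell$ levels there are $B=2^\ell$ strings, which we call leaves. For an i.i.d.\ source of entropy $h$, about a $1-h$ fraction of the leaves can be predicted almost perfectly from the earlier leaves.

Consider one step on an erasure pattern of density $h$. Once the sums are known, a second member stays unknown only if both members of its pair were erased. With independent pairs this has probability $h^2$. To keep the usual set of predictable leaves, we would need to reproduce $h^2$ to accuracy $n^{-\Omega(1)}$. A sampler does this with $\Theta(\log n)$ bits per level, which is $\Theta(\log^2n)$ bits in all.

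We instead give up control over which leaves are predictable. We pair the coordinates by one of the $O(1)$ matchings of an expander. The probability above is then at most $h^2+h(1-h)/4$, which is enough for polarization at polynomial speed. An unlucky matching wastes a level but undoes no progress, so no union bound over levels is needed. Lemma~\ref{lem:pair} gives the entropy inequality that extends this from erasures to arbitrary side information.

The outcome of the transform now depends on the string, which the decoder does not know. This creates two problems.
\begin{itemize}
\item \emph{The encoder does not know which leaves are predictable.} We cut the input into blocks, transform each, and shuffle the blocks by a random affine map. A diagonal of the staircase takes leaf $0$ from some blocks, leaf $1$ from others, and so on. By Chebyshev's inequality, at most about an $h$ fraction of every diagonal is unpredictable. Reed--Solomon checks fill in those leaves as erasures.

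\item \emph{The decoder does not know how to predict.} The hash reveals a small sample of every intermediate string, and the decoder estimates the statistics it needs. We can afford only one sampling seed for all levels, although the quantities estimated at one level depend on earlier estimates. The decoder removes this dependence by random rounding, using its own coins.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$. For a number $q$, $H(q)$ is the binary entropy function. Parameters given to algorithms are rational; rounding an entropy bound up to a multiple of $1/n$ affects only our constants.

\subsection{Entropy}
We use the standard estimates
\begin{equation}\label{eq:H}
4q(1-q)\le H(q)\le2\sqrt{q(1-q)}.
\end{equation}
For any conditional distribution $r(\cdot\mid\cdot)$, nonnegativity of relative entropy gives
\begin{equation}\label{eq:cross}
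H(X\mid T)\le\E\log\frac1{r(X\mid T)}.
\end{equation}
By Pinsker's inequality, two distributions on $\{\pm1\}$ with means $m$ and $m'$ have relative entropy at least $(m-m')^2/(2\ln2)$.

If $x$ and $y$ are cut into pieces of equal length, the average empirical conditional entropy of the pieces is at most $H(x\mid y)$. Indeed, this average is the entropy conditioned also on the index of the piece.

\subsection{Expander matchings}

\begin{lemma}\label{lem:expander}
There is an absolute constant $D$ such that, for every $k\ge1$, one can compute in $\poly(k)$ time bijections $\pi_1,\dots,\pi_D:[k]\to[2k]\setminus[k]$ with the following property. Choose $a\in[D]$ and $u\in[k]$ uniformly, and let $(U_1,U_2)$ be $(u,\pi_a(u))$ in random order. Then $U_1$ and $U_2$ are uniform on $[2k]$, and every $f:[2k]\to\mathbb R$ satisfies
\[
\Cov(f(U_1),f(U_2))\le\tfrac14\Var f(U_1).
\]
\end{lemma}
\begin{proof}
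For all $k$ above a constant $k_0$, Alon~\cite{Alo21} constructs in polynomial time a $100$-regular graph on $k$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{99}+1<25$. Split its bipartite double cover into $100$ perfect matchings. For $k\le k_0$, split $K_{k,k}$ into $k$ perfect matchings. Repeat the matchings equally often to get exactly $D=100\cdot k_0!$ of them.

Let $f$ have means $\mu_1,\mu_2$ and variances $v_1,v_2$ on the two sides. The eigenvalue bound gives
\[
\E f(U_1)f(U_2)\le\mu_1\mu_2+\tfrac14\sqrt{v_1v_2}\le\Big(\frac{\mu_1+\mu_2}2\Big)^2+\frac14\cdot\frac{v_1+v_2}2 .
\]
Finally, $(v_1+v_2)/2\le\Var f(U_1)$.
\end{proof}

\subsection{Two kinds of checks}

Let $\F$ be a field of size $2^f$, and let $f$ divide $m$. View strings $z_\alpha\in\F_2^m$, indexed by $\alpha\in\F$, as vectors over $\F$. Their first $E$ \emph{Reed--Solomon checks} are the strings $\sum_\alpha\alpha^iz_\alpha$ for $0\le i<E$, with $0^0=1$. These are $\F_2$-linear and take $Em$ bits. If at most $E$ of the strings are missing, at known indices, then a Vandermonde system recovers them.

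We also need a crude syndrome for sparse vectors. It is a routine concatenation, which we give in the appendix.

\begin{lemma}\label{lem:sparse}
For $\theta\in(0,1/16]$ and $m\ge1$, one can compute in $\poly(m)$ time a binary matrix $S$ with $m$ columns and at most $10\theta^{1/4}m$ rows such that every $v$ of weight at most $\theta m$ can be recovered from $Sv$ in $\poly(m)$ time.
\end{lemma}

\section{Polarization with $O(1)$ random bits per level}\label{sec:polar}

\subsection{An entropy inequality for weakly dependent pairs}

\begin{lemma}\label{lem:pair}
Let $(X_1,S_1)$ and $(X_2,S_2)$ be identically distributed and finitely valued, with $X_i\in\F_2$. Suppose that every real function $f$ satisfies
\begin{equation}\label{eq:weak}
\Cov\big(f(X_1,S_1),f(X_2,S_2)\big)\le\tfrac14\Var f(X_1,S_1).
\end{equation}
Let $h=H(X_1\mid S_1)$ and $T=(X_1+X_2,S_1,S_2)$. Then
\[
H(X_2\mid T)\le h-\frac{h(1-h)}{50}.
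\]
\end{lemma}

\begin{proof}
Write $I=h-H(X_2\mid T)$. Let $\xi_i=(-1)^{X_i}$ and $m_i=\E[\xi_i\mid S_i]$. Let $q_i=(1-|m_i|)/2$, the conditional probability that the best guess of $X_i$ from $S_i$ is wrong. Put
\[
\bar q=\E q_i,\qquad v=1-\E m_i^2=\E[4q_i(1-q_i)].
\]
Since $q_i\le1/2$, \eqref{eq:H} and Jensen's inequality give
\begin{equation}\label{eq:v}
2\bar q\le v\le h\le\sqrt v.
\end{equation}

\paragraph*{A variance bound.} We first show that
\begin{equation}\label{eq:gain}
I\ge v(1-v)/4.
\end{equation}
Let $w_i=\xi_im_i$. Then $\E w_i=\E w_i^2=1-v$, so $\Var w_i=v(1-v)$. By~\eqref{eq:weak},
\[
\Delta:=\E w_2^2-\E w_1w_2\ge\tfrac34v(1-v).
\]
The variable $g=\xi_1\xi_2m_1-m_2=\xi_2(w_1-w_2)$ is a function of $T$, and $\E g^2=2\Delta$. With $m^+=\E[\xi_2\mid T]$, we have
\[
\E[(m^+-m_2)g]=\E[(\xi_2-m_2)g]=\E[(1-w_2)(w_1-w_2)]=\Delta.
\]
By Cauchy--Schwarz, $\E(m^+-m_2)^2\ge\Delta/2$. Now $I$ is the expected relative entropy of the law of $X_2$ given $T$ with respect to its law given $S_2$. Pinsker's inequality gives $I\ge\Delta/(4\ln2)$, which implies~\eqref{eq:gain}.

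If $h\ge1/2$, then \eqref{eq:v} and \eqref{eq:gain} give $I\ge h^2(1-h)/4\ge h(1-h)/8$, and we are done.

\paragraph*{Small entropy.} Suppose that $h\le1/2$. Then $\bar q\le1/4$, and \eqref{eq:v} and \eqref{eq:gain} give $I\ge\bar q/4$.

Let $E_i\in\{0,1\}$ indicate that the best guess of $X_i$ from $S_i$ is wrong, with ties broken by a fixed rule. Then $\Pr[E_i=1\mid S_i]=q_i$. Moreover, $T$ determines whether $E_1=E_2$, and $H(X_2\mid T)=H(E_2\mid T)$.

Apply~\eqref{eq:cross} with the following prediction of $E_2$. If $E_1\ne E_2$, predict uniformly. If $E_1=E_2$, give the value $1$ probability $q^*=\max(q_1,q_2)\le1/2$. There are three contributions.
\begin{itemize}
\item The event $E_1\ne E_2$ contributes its probability, which is at most $2\bar q$.
\item On the event $E_1=E_2=0$, the loss is $\log\frac1{1-q^*}\le2q^*\le2(q_1+q_2)$. This contributes at most $4\bar q$.
\item The event $E_1=E_2=1$ contributes $\E\min(L_1,L_2)$, where $L_i=\log(1/q_i)$ if $E_i=1$ and $L_i=0$ otherwise.
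\end{itemize}
For the last term, note that $\E L_i=\E[q_i\log(1/q_i)]\le h$. For $r\ge0$ let $a_r=\Pr[L_i>r]\le\bar q\le1/4$. Applying~\eqref{eq:weak} to the indicator of $L_i>r$ gives
\[
\Pr[\min(L_1,L_2)>r]\le a_r^2+a_r/4\le a_r/2 .
\]
Integrating over $r$ yields $\E\min(L_1,L_2)\le h/2$. Altogether,
\[
h-I\le6\bar q+h/2\le24I+h/2,
\]
so $I\ge h/50$.
\end{proof}

\subsection{One step on a fixed string}

Let $x\in\F_2^{2k}$, and let $s$ be a string of length $2k$ over a finite alphabet. For $a\in[D]$, define four strings of length $k$ by
\begin{equation}\label{eq:step}
\begin{aligned}
x^-_u&=x_u+x_{\pi_a(u)},&\qquad t^-_u&=(s_u,s_{\pi_a(u)}),\\
x^+_u&=x_{\pi_a(u)},& t^+_u&=(s_u,s_{\pi_a(u)},x^-_u).
\end{aligned}
\end{equation}
The map $x\mapsto(x^-,x^+)$ is a linear bijection that does not depend on $s$.

\begin{lemma}\label{lem:step}
Let $h=H(x\mid s)$, and let $h_a^\pm=H(x^\pm\mid t^\pm)$ when matching $a$ is used.
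\begin{enumerate}
\item For every $a$, we have $h_a^-+h_a^+\le2h$ and $h_a^+\le h$.
\item For at least one $a$, we have $h_a^+\le h-h(1-h)/50$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_1,h_2$ be the empirical conditional entropies of the two halves of $(x,s)$, so $h_1+h_2\le2h$. For uniform $u\in[k]$, the chain rule gives
\[
h_a^-+h_a^+=H(x_u,x_{\pi_a(u)}\mid s_u,s_{\pi_a(u)})\le h_1+h_2.
\]
Given $x^-_u$, each of $x_u$ and $x_{\pi_a(u)}$ determines the other. Hence $h_a^+\le\min(h_1,h_2)\le h$.

For the second part, take $(U_1,U_2)$ from Lemma~\ref{lem:expander} and put $(X_i,S_i)=(x_{U_i},s_{U_i})$. These satisfy the hypotheses of Lemma~\ref{lem:pair}. The average of $h_a^+$ over $a$ is the entropy of $X_2$ given $T$, the index $a$, and the order of the pair. It is therefore at most $H(X_2\mid T)$.
\end{proof}

\subsection{Many steps}

Start with several \emph{blocks}, which are pairs $(x^\varnothing,t^\varnothing)$ of a binary string and a side string. All have the same length, which is divisible by $2^\ell$. Choose $\sigma\in[D]^\ell$ uniformly.

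Each block grows a binary tree with nodes $\omega\in\{-,+\}^j$ for $0\le j\le\ell$. At a node of depth $j<\ell$, we replace $t^\omega$ by a \emph{summary} $s^\omega$. We then apply~\eqref{eq:step} to $(x^\omega,s^\omega)$ with $a=\sigma_{j+1}$, to obtain $(x^{\omega\pm},t^{\omega\pm})$. Let $\rho=1-1/(20000D)$.

\begin{proposition}\label{prop:polar}
Suppose that the average of $H(x^\varnothing\mid t^\varnothing)$ over the blocks is at most $h$. Suppose that the summaries at depth $j$ depend on $\sigma$ only through $\sigma_1,\dots,\sigma_j$, and always satisfy
\[
H(x^\omega\mid s^\omega)\le H(x^\omega\mid t^\omega)+\gamma .
\]
Then for $\theta>0$, the fraction of all leaves with $H(x^\omega\mid t^\omega)>\theta$ is at most $h+\ell\gamma+Z$, where $Z\ge0$ is a random variable with
\[
\E Z\le\frac{\rho^\ell+\ell\sqrt\gamma}{\sqrt\theta}.
\]
\end{proposition}

\begin{proof}
We assign to each node a number $b^\omega\in[0,1]$ with $b^\omega\ge H(x^\omega\mid t^\omega)$. At a root we take equality. Given $b^\omega$, set
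\[
b=\min(1,b^\omega+\gamma),\qquad g=\min\big(b-H(x^{\omega+}\mid t^{\omega+}),\,1-b\big),
\]
and let $b^{\omega+}=b-g$ and $b^{\omega-}=b+g$. Since $b\ge H(x^\omega\mid s^\omega)$, the first part of Lemma~\ref{lem:step} shows that $g\ge0$, and that both new numbers are valid upper bounds in $[0,1]$. Their mean is $b\le b^\omega+\gamma$. So for every $\sigma$, the average of $b^\omega$ over the leaves is at most $h+\ell\gamma$.

Let $\psi(b)=\sqrt{b(1-b)}$. By concavity, $\frac12(\psi(b+g)+\psi(b-g))$ is nonincreasing in $g\ge0$, and in particular is at most $\psi(b)$.

The function $b\mapsto b-b(1-b)/50$ is increasing. So by the second part of Lemma~\ref{lem:step}, at least one value of $\sigma_{j+1}$ gives $g\ge g_0:=b(1-b)/50$. Put $\alpha=(1-b)/50$ and $\beta=b/50$. Then $\frac12(\psi(b+g_0)+\psi(b-g_0))=\lambda\psi(b)$, where
\[
\lambda=\tfrac12\Big(\sqrt{(1+\alpha)(1-\beta)}+\sqrt{(1-\alpha)(1+\beta)}\Big).
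\]
By the AM--GM inequality,
\[
\lambda^2=\frac{1-\alpha\beta+\sqrt{(1-\alpha^2)(1-\beta^2)}}2\le1-\frac{(\alpha+\beta)^2}4=1-10^{-4},
\]
so $\lambda\le1-1/20000$.

Condition on $\sigma_1,\dots,\sigma_j$. The expected mean of $\psi$ over the two children is then at most $\rho\psi(b)$. Also $\psi(b)^2\le\psi(b^\omega)^2+\gamma$, so this is at most $\rho\psi(b^\omega)+\sqrt\gamma$. By induction, the average $\Psi$ of $\psi(b^\omega)$ over the leaves satisfies $\E\Psi\le\rho^\ell+\ell\sqrt\gamma$.

If $b^\omega>\theta$, then $b^\omega+\psi(b^\omega)/\sqrt\theta\ge b^\omega+\sqrt{1-b^\omega}\ge1$. Averaging over the leaves proves the claim with $Z=\Psi/\sqrt\theta$.
\end{proof}

\section{A linear hash with a logarithmic seed}\label{sec:hash}

\subsection{Summaries from approximate statistics}

Let $x$ be a binary string and $t$ a string of the same length over an alphabet $\mathcal T$. Let $P(b,a)$ be the fraction of coordinates at which $(x_u,t_u)=(b,a)$. A \emph{$\delta$-table} for $(x,t)$ is a function $\tilde P$ on $\F_2\times\mathcal T$ with $P<\tilde P\le P+\delta$ in every entry. We write $P(a)=P(0,a)+P(1,a)$, and similarly for $\tilde P$. For an integer $K\ge 1$, define
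\[
\bin(a)=\Big\lfloor K\,\frac{\tilde P(1,a)}{\tilde P(a)}\Big\rfloor,\qquad
\err(\tilde P)=\sum_{a\in\mathcal T}\min_b\tilde P(b,a).
\]
The \emph{summary} given by the table is the string $s_u=\bin(t_u)$. Its \emph{prediction} is the string $\hat x$ in which $\hat x_u$ maximizes $\tilde P(\cdot,t_u)$.

\begin{lemma}\label{lem:table}
If $\tilde P$ is a $\delta$-table for $(x,t)$, then the following hold.
\begin{enumerate}
\item $H(x\mid s)\le H(x\mid t)+3/K+3\delta|\mathcal T|$.
\item The prediction $\hat x$ differs from $x$ in at most an $\err(\tilde P)$ fraction of coordinates.
\item $\err(\tilde P)\le H(x\mid t)/2+\delta|\mathcal T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r(1\mid j)=(j+1)/(K+2)$ and $r(0\mid j)=(K-j+1)/(K+2)$. For both values of $b$,
\[
r(b\mid\bin(a))\ge\frac K{K+2}\cdot\frac{\tilde P(b,a)}{\tilde P(a)}\ge\frac K{K+2}\cdot\frac{P(b,a)}{P(a)+2\delta}.
\]
By~\eqref{eq:cross},
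\[
H(x\mid s)\le\log\Big(1+\frac2K\Big)+H(x\mid t)+\sum_{a:P(a)>0}P(a)\log\Big(1+\frac{2\delta}{P(a)}\Big).
\]
The first part follows from $\log(1+2z)\le3z$ for $z\ge0$. The second holds because $P\le\tilde P$. The third follows from $\tilde P\le P+\delta$ and $\min(q,1-q)\le H(q)/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hash}}

\begin{proof}
We fix the parameters and the seed, give the two algorithms, and then analyze them.

\paragraph*{Parameters.} Let $\eps$ be the power of two with $\eta/100<\eps\le\eta/50$. Let $\ell$ be the least integer with $\rho^\ell\le\eps^4$, and set
\[
\theta=\eps^4,\qquad \gamma=\eps^8/\ell^2,\qquad B=2^\ell,\qquad G=\eps^{-4},\qquad J=B/\eps,\qquad L=GJ .
\]
There will be $L$ blocks with $B$ leaves each, arranged in $J$ groups of $G$ blocks. Next set
\[
K=\lceil6/\gamma\rceil,\qquad \tau=2(K+1)^2,\qquad W=4LB\tau .
\]
Here $\tau$ will bound the alphabet size of each side string, and $W$ the total number of table entries. Choose in turn powers of two $\delta,\nu$, as large as possible, and $R,Q$, as small as possible, with
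\begin{equation}\label{eq:params}
6\delta\tau\le\gamma,\qquad \frac{3W\nu}\delta\le\eps,\qquad\frac W{4R\nu^2}\le\eps,\qquad\frac{(\ell+1)R}Q\le\eps .
\end{equation}
Since $\ell=O(\log(1/\eps))$, all these parameters and their inverses are at most $\eta^{-O(1)}$, with an absolute constant in the exponent.

Let $m$ be the least multiple of $Q\log(GB)$ with $n':=LBm\ge n$. If $C$ is large enough, then $n\ge\eta^{-C}$ implies $n'\le(1+\eps)n$. Pad $x$ to length $n'$ with zeros, and pad $y$ with a new symbol. We still have $H(x\mid y)\le h$. Cut $(x,y)$ into $L$ blocks of length $Bm$, indexed by the field $\F_L$.

\paragraph*{Construction.} The seed has three independent uniform parts.
\begin{enumerate}
\item \emph{Matchings.} A vector $\sigma\in[D]^\ell$. It defines the strings $x^\omega$ of every block through~\eqref{eq:step}. Each leaf has length $m$. Number the leaves of a block $0,\dots,B-1$ in lexicographic order, with $-$ before $+$.

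\item \emph{Samples.} A pair $(a_0,a_1)\in\F_Q^2$. Cut every string $x^\omega$ into $Q$ equal segments, indexed by $\F_Q$. The \emph{sampled} segments are those with index $a_0+a_1i$, where $i$ ranges over a fixed set of $R$ field elements. These $R$ indices, listed with multiplicity, are uniform and pairwise independent.

\item \emph{Shuffle.} An invertible affine map $\phi:\F_L\to\F_L$. Fix a partition of $\F_L$ into sets $V_0,\dots,V_{J-1}$ of size $G$. \emph{Group} $k$ consists of the blocks in $\phi(V_k)$.
\end{enumerate}
For $0\le j\le J+B-2$, \emph{diagonal} $j$ consists of leaf $i$ of every block in group $j-i$, for $i=0,\dots,B-1$. If group $j-i$ does not exist, we use $G$ zero strings in its place. Thus each diagonal is a list of $GB$ strings of length $m$, which we index by $\F_{GB}$.

\paragraph*{Encoding.} The hash $A_\kappa x$ consists of
\begin{itemize}
\item the sampled segments of $x^\omega$, for every node of every block;
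\item the syndrome $Sx^\omega$ from Lemma~\ref{lem:sparse}, for every leaf of every block;
\item the first $E=\lceil(h+3\eps)GB\rceil$ Reed--Solomon checks of every diagonal.
\end{itemize}
All of these are linear in $x$ and do not depend on $y$. The first part has $(\ell+1)(R/Q)n'\le\eps n'$ bits. The second has at most $10\eps n'$ bits. The third has
\[
(J+B-1)Em\le(1+\eps)(h+4\eps)n'
\]
bits. Since $\eps\le1/100$ and $n'\le(1+\eps)n$, the total is at most $(h+20\eps)n\le(h+\eta)n$.

\paragraph*{Decoding.} The decoder chooses independent uniform offsets $z_0,\dots,z_\ell\in\{0,\nu,2\nu,\dots,\delta-\nu\}$. Let $\up_j(r)$ be the least point of the grid $z_j+\delta\mathbb Z$ that is strictly greater than $r$.

Suppose that the decoder has the side string $t^\omega$ of a node at depth $j$. It computes the frequencies $\hat P$ of the pairs $(x^\omega_u,t^\omega_u)$ over the sampled segments, and uses $\up_j(\hat P)$ as the table of the node. From this table it forms the summary $s^\omega$.

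Suppose now that it knows leaves $0,\dots,i-1$ of a block. It can then find the side string and table of leaf $i$, as follows. At the root, $t^\varnothing$ is the block of $y$. It walks down to leaf $i$ using~\eqref{eq:step}. A step to $\omega-$ needs only $s^\omega$. A step to $\omega+$ also needs $x^{\omega-}$. The decoder gets this by inverting the transform, since all leaves below $\omega-$ precede leaf $i$.

The decoder processes the diagonals in increasing order. For a leaf on the current diagonal, all earlier leaves of its block lie on earlier diagonals. It does the following.
\begin{enumerate}
\item Compute the table $\tilde P$ of each leaf on the diagonal. Call the leaf \emph{reliable} if $\err(\tilde P)\le\theta$.
\item For each reliable leaf, form the prediction $\hat x$ and recover $x^\omega+\hat x$ from $Sx^\omega+S\hat x$.
\item Recover the other leaves from the Reed--Solomon checks.
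\end{enumerate}
If a step is impossible, it outputs $\perp$. Otherwise it inverts the transforms and outputs the result.

\paragraph*{Correctness.} Fix $x$ and $y$. Consider the \emph{ideal process}, which knows $x$ and uses the table $\up_j(P)$ at each node of depth $j$, where $P$ holds the exact frequencies of $(x^\omega,t^\omega)$. This process depends on $\sigma$ and the offsets, but not on the samples or the shuffle. Its tables are $\delta$-tables. Its side strings have alphabets of size at most $\tau$, so its tables have at most $W$ entries in total. We bound the probabilities of four bad events, all defined in terms of the ideal process.

\emph{Event 1: more than an $h+2\eps$ fraction of the leaves are unreliable.} Fix the offsets. By Lemma~\ref{lem:table}, each summary increases the entropy by at most $3/K+3\delta\tau\le\gamma$. Hence Proposition~\ref{prop:polar} applies, with $\ell\gamma\le\eps$ and $\E Z\le2\eps^4/\eps^2=2\eps^2$. Since $\delta\tau\le\theta/2$, Lemma~\ref{lem:table} also shows that every leaf with $H(x^\omega\mid t^\omega)\le\theta$ is reliable. So Event 1 implies $Z>\eps$, which has probability at most $2\eps$.

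\emph{Event 2: Event 1 does not occur, but some diagonal has more than $E$ unreliable leaves.} Fix $\sigma$ and offsets outside Event 1. Let $f_i:\F_L\to\{0,1\}$ indicate the blocks whose leaf $i$ is unreliable. The count on diagonal $j$ is
\[
Y=\sum_{i}\ \sum_{u\in V_{j-i}}f_i(\phi(u)),
\]
where $i$ runs over the leaf numbers with $0\le j-i<J$. Each $\phi(u)$ is uniform, so $\E Y\le(h+2\eps)GB$.

The sum has at most $GB$ terms, and they involve distinct points $u$. For $u\ne u'$, the pair $(\phi(u),\phi(u'))$ is uniform over pairs of distinct elements. Therefore
\[
\Cov\big(f_i(\phi(u)),f_{i'}(\phi(u'))\big)=-\frac{\E[f_if_{i'}]-\E f_i\,\E f_{i'}}{L-1}\le\frac1{4(L-1)}.
\]
As $L\ge GB$, we get $\Var Y\le GB/2$. Chebyshev's inequality gives $\Pr[Y>E]\le1/(2GB\eps^2)$. There are at most $2J=2B/\eps$ diagonals, so Event 2 has probability at most $1/(G\eps^3)=\eps$.

\emph{Event 3: some exact frequency at some depth $j$ is within $\nu$ of the grid $z_j+\delta\mathbb Z$.} A frequency at depth $j$ is determined by $\sigma$ and $z_0,\dots,z_{j-1}$. At most three multiples of $\nu$ are within $\nu$ of it. Each lies in the grid with probability $\nu/\delta$ over $z_j$. By~\eqref{eq:params}, Event 3 has probability at most $\eps$.

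\emph{Event 4: some frequency, measured on the sampled segments of the ideal strings, differs from its exact value by more than $\nu$.} Fix $\sigma$ and the offsets. A measured frequency is an average of $R$ pairwise independent variables in $[0,1]$, each with the correct mean. By Chebyshev's inequality and~\eqref{eq:params}, Event 4 has probability at most $W/(4R\nu^2)\le\eps$.

Suppose that none of the four events occurs. We show by induction that every diagonal is decoded correctly. Consider a leaf on the current diagonal, and follow the decoder's walk to it. At the root, the decoder's side string is the ideal one. Whenever this holds at a node of depth $j$, we have $|\hat P-P|\le\nu$ in every entry, and no grid point is within $\nu$ of $P$. Hence $\up_j(\hat P)=\up_j(P)$, and the decoder has the ideal table and summary. The earlier leaves are correct, so its side string at the next node is ideal too.

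The decoder thus has the ideal table of every leaf on the diagonal. By Lemma~\ref{lem:table}, the prediction of a reliable leaf has at most $\theta m$ errors, and Lemma~\ref{lem:sparse} removes them. At most $E$ leaves remain, and the Reed--Solomon checks recover them. This completes the induction, so the failure probability is at most $5\eps$.

\paragraph*{Seed length and runtime.} There are $N=D^\ell Q^2L(L-1)\le\eta^{-O(1)}$ seeds. We choose one by reducing a uniform $\lceil\log(N/\eps)\rceil$-bit integer modulo $N$. This is within statistical distance $\eps$ of uniform. So the seed has $O(\log(1/\eta))$ bits, and the failure probability is at most $6\eps\le\eta$.

For $C$ large enough, all parameters and their inverses are at most $n$. The fields can then be built by exhaustive search, and every step above takes $\poly(n)$ time.
\end{proof}

\section{Codes for oblivious noise with a polynomial gap}\label{sec:codes}

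\subsection{Code families: bit flips and erasures}

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
Apply Theorem~\ref{thm:hash} with $h=H(p)$ and a constant side string $y$. Let $C_\kappa=\ker A_\kappa$, which has rate at least $1-H(p)-\eta$. For every $v\in C_\kappa$, the received word $v+e$ has hash $A_\kappa e$. Since $H(e\mid y)\le H(p)$, the decoder recovers $e$ with probability at least $1-\eta$, and subtracts it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erasures}]
Apply Theorem~\ref{thm:hash} with $h=p$ and with $\eta/2$ in place of $\eta$, which at most doubles $C$. Let $C_\kappa=\ker A_\kappa$. Fix a set $F$ of at most $pn$ coordinates, and let $y$ be its indicator. Every $x$ supported on $F$ has $H(x\mid y)\le p$. So for a uniform such $x$, decoding fails with probability at most $\eta/2$.

If $C_\kappa$ cannot correct $F$, then it contains a nonzero word supported on $F$. For this $\kappa$, each value of $A_\kappa x$ has at least two equally likely preimages, and any decoder fails with probability at least $1/2$. Hence at most an $\eta$ fraction of the seeds are of this kind.
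\end{proof}

\subsection{A stochastic code with $O(\log n)$ private random bits}

We write the seed on a few random lines of a grid, one bit per line. All other coordinates are masked, so that the decoder can recognize these lines by their bias.

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Let $C$ be the constant of Theorem~\ref{thm:hash}, and fix $0<c<\min(1/C,1/4)$. Put $\zeta=n^{-1/8}$. If $p>1/2-3\zeta$, then \eqref{eq:H} gives $1-H(p)\le36\zeta^2\le n^{-c}$, and there is nothing to prove. So assume $p\le1/2-3\zeta$.

\paragraph*{Construction.} Choose a prime $q\in[\sqrt n,2\sqrt n]$, and let $a=\lfloor n/q\rfloor$. Then $\sqrt n/3\le a\le q$. Identify the first $aq$ coordinates with $\{0,\dots,a-1\}\times\F_q$. For $\alpha,\beta\in\F_q$, define the line
\[
\Lambda_{\alpha,\beta}=\{(i,\alpha i+\beta):0\le i<a\}.
\]
Distinct lines share at most one point, and distinct parallel lines are disjoint.

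Let $k=11\lceil\log n\rceil$ and $n_0=n-ka\ge n/2$. Take the matrices $A_\kappa$ of Theorem~\ref{thm:hash} for length $n_0$, with
\[
\eta=(n/2)^{-1/C},\qquad h=\min\big(1,\,nH(p)/n_0\big).
\]
Pad their seeds to $\lceil\log n\rceil$ bits. Each kernel has dimension at least $n_0-nH(p)-\eta n$. For large $n$, this is at least $\lceil(1-H(p)-n^{-c})n\rceil$, which we take as the message length (we may assume it is positive). Gaussian elimination gives an injective linear encoding $G_\kappa$ of the messages into $\ker A_\kappa$.

We also use a mask of $n$ uniform, $10$-wise independent bits. It consists of the first bits of $n$ evaluations of a random polynomial $w$ of degree at most $9$ over the field of size $2^{\lceil\log n\rceil}$. The pair $(\kappa,w)$ takes $k$ bits.

\paragraph*{Encoding.} Choose $\alpha,\beta,\kappa,w$ independently and uniformly. For $0\le j<k$, write bit $j$ of $(\kappa,w)$ on every point of the \emph{control line} $\Lambda_{\alpha,\beta+j}$. On the remaining $n_0$ coordinates, write $G_\kappa(m)$ plus the mask. This uses $O(\log n)$ random bits, if $(\alpha,\beta)$ is sampled to within statistical distance $1/n$.

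\paragraph*{Decoding.} Call a line \emph{biased} if its fraction of ones in the received word differs from $1/2$ by at least $\zeta$. Check that the biased lines are exactly $\Lambda_{\alpha,\beta},\dots,\Lambda_{\alpha,\beta+k-1}$ for some $\alpha,\beta$, and output $\perp$ otherwise. The pair $(\alpha,\beta)$ is unique because $k<q$. Read $(\kappa,w)$ by majority votes on these lines. Remove the mask from the other coordinates, and decode them as in the proof of Theorem~\ref{thm:flips}.

\paragraph*{Correctness.} Fix $m$ and $e$. Each control line is a uniform line, so the second coordinates of its points are uniform and pairwise independent. Its expected fraction of errors is at most $pn/(aq)\le p+2/\sqrt n$. By Chebyshev's inequality, this is exceeded by more than $\zeta$ with probability at most $1/(4a\zeta^2)\le n^{-1/4}$. So, except with probability $kn^{-1/4}$, every control line has error fraction at most $1/2-\zeta$. Each is then biased and has the right majority.

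Now fix $\alpha,\beta,\kappa$, and consider any other line. At most $k$ of its points lie on control lines. On its other points, the received bits are the mask plus a fixed string, so they are uniform and $10$-wise independent. Let $Y$ be their sum in $\pm1$ notation. Then $\E Y^{10}\le945a^5$. If the line is biased, then $|Y|\ge2\zeta a-k\ge\zeta a$. This has probability at most $945/(\zeta^2a)^5=O(n^{-5/4})$. There are $q^2\le4n$ lines, so except with probability $O(n^{-1/4})$, only the control lines are biased.

Finally, let $e_0$ be the restriction of $e$ to the coordinates outside the control lines. It depends on $(\alpha,\beta)$ but not on $\kappa$. Write $|e_0|$ for its weight. By concavity of $H$,
\[
n_0H(|e_0|/n_0)\le nH(|e_0|/n)\le nH(p).
\]
So Theorem~\ref{thm:hash} recovers $e_0$ from $A_\kappa e_0$, except with probability $\eta$. The total failure probability is at most $\eta+O(n^{-1/4}\log n)\le n^{-c}$.

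\paragraph*{Runtime.} There are $O(n)$ lines to inspect. The remaining work is linear algebra and one call to the decoder of Theorem~\ref{thm:hash}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sparse}}

\begin{proof}
Let $b=\lceil\log(m+1)\rceil$. Cut $v$ into $\lceil m/b\rceil$ chunks of $b$ bits, padding with zeros to a total length of at most $2m$. Put $w=\lfloor\sqrt\theta\,b\rfloor$ and $t=\lfloor\sqrt\theta\,m/b\rfloor$. If $v$ has weight at most $\theta m$, then at most $t$ chunks have weight greater than $w$.

\paragraph*{Encoding.} If $w\ge1$, Varshamov's greedy procedure finds a matrix with $b$ columns and $\lceil bH(2\sqrt\theta)\rceil$ rows in which any $2w$ columns are independent. Apply it to every chunk. If $w=0$, skip this step. Then view the chunks as elements $v_j\in\F_{2^b}$, and append $\sum_j\alpha_j^iv_j$ for $0\le i<2t$, where the $\alpha_j$ are distinct nonzero field elements.

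When $w\ge1$ we have $1\le\sqrt\theta\,b$. So by~\eqref{eq:H}, the total number of bits is at most
\[
2m\big(H(2\sqrt\theta)+\sqrt\theta\big)+2\sqrt\theta\,m\le(4\sqrt2+4)\,\theta^{1/4}m\le10\,\theta^{1/4}m .
\]

\paragraph*{Decoding.} For each chunk, guess the vector of weight at most $w$ that matches its inner checks, or zero if there is none. The guess is right for every chunk of weight at most $w$, so at most $t$ guesses are wrong. The $2t$ outer checks form a Reed--Solomon syndrome, from which the Berlekamp--Massey algorithm corrects them.

\paragraph*{Runtime.} The greedy procedure and the guesses take $2^{O(b)}=\poly(m)$ time, and the outer decoding also takes $\poly(m)$ time.
\end{proof}

\end{document}
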